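\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\slope}{slope}

\begin{document}

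\title{The Deligne--Simpson problem for irregular symplectic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix formal symplectic connections, of arbitrary slope and ramification, at finitely many points of the projective line. Assume that none of them has a nontrivial orthogonal constituent. We prove that, outside two explicit degenerate families, they are the formal types of an irreducible symplectic connection if and only if they are the formal types of an irreducible $\GL_N$-connection. If one singularity is inertially discrete in the sense of Gross and Reeder, then there are no exceptions, existence is decided by a system of linear equations, and cohomological rigidity implies physical rigidity. We also show that the last implication is false for $\SO_9$-connections on $\mathbb G_m$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

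\subsection{The Deligne--Simpson problem}
Let $C_1,\dots,C_k$ be conjugacy classes in a complex reductive group $G$. The Deligne--Simpson problem asks whether $g_1\cdots g_k=1$ has an irreducible solution with $g_i\in C_i$. For $G=\GL_N$, the work of Simpson, Katz, and Kostov \cite{S2,Katz,Kostov} led to an answer in terms of root systems. Its sufficiency was proved by Crawley-Boevey and Shaw \cite{CBS}, and its necessity by Crawley-Boevey and Hubery \cite{CBH} and by Shu \cite{Shu}.

The wildly ramified version of the problem asks for a $G$-connection on $\PP^1$ with prescribed formal types. Its first case is the Frenkel--Gross connection \cite{FG}, which has one irregular singularity and one singularity with principal unipotent monodromy. For such a pair, the expected dimension of the moduli space is the adjoint irregularity minus the rank of $G$. Kamgarpour and Sage \cite{KS} showed that this number is nonnegative, in analogy with a conjecture of Gross and Reeder \cite{GR}, and that it vanishes only in the Frenkel--Gross case.

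For $\GL_N$, Hiroe \cite{Hiroe} solved the additive problem with unramified singularities, and a maximally ramified case is treated in \cite{KLMNS}. For other groups, the strongest results are those of Jakob and Yun \cite{JY}, completed for exceptional groups by Kamgarpour and Whitbread \cite{KW}. They concern two singular points, one regular singular and the other isoclinic (that is, with regular semisimple leading term). In this paper, we treat the symplectic group with any number of singular points and no restriction on slopes, ramification, or leading terms.

\subsection{Statement of the problem}

\subsubsection{Formal types}
Let $K=\C(\!(t)\!)$. By the Levelt--Turrittin theorem, every connection over $K$ is a direct sum $\bigoplus_E E\otimes J_{\mu_E}$. Here, $E$ runs over distinct irreducible connections, called the \emph{constituents}, and $J_\mu$ is the regular singular connection with unipotent monodromy of Jordan type $\mu$. A self-dual constituent is either orthogonal or symplectic.

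Fix distinct points $x_1,\dots,x_k\in\PP^1$, and let $X$ be their complement.

\begin{defe}
A \emph{symplectic datum} is a tuple $A=(A_1,\dots,A_k)$, where $A_i$ is a formal $\Sp_N$-connection at $x_i$. It is \emph{admissible} if every orthogonal constituent of every $A_i$ is trivial. A \emph{solution} is a rank $N$ connection on $X$ whose formal type at $x_i$ is $A_i$ for all $i$. A solution is \emph{symplectic} if it has a horizontal symplectic form.
\end{defe}

At a regular singular point, admissibility means that $-1$ is not an eigenvalue of the monodromy. Irreducibility will always refer to the underlying rank $N$ connection. Two horizontal symplectic forms on a connection differ by an automorphism, so a symplectic solution has formal types $A_i$ as an $\Sp_N$-connection as well.

\subsubsection{Expected dimensions}
For a connection $M$ on $X$ with formal types $M_i$, put $h^l(M)=\dim H^l(\PP^1,j_{!*}M)$. The numbers $h^0(M)$ and $h^2(M)$ count the horizontal sections of $M$ and $M^*$. Deligne's formula (see \cite{BE,FG}) gives
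\begin{equation}\label{eq:index}
\chi(M):=h^0-h^1+h^2=(2-k)\rk M+\sum_i\big(\dim M_i^\nabla-\Irr(M_i)\big).
\end{equation}
The right side depends only on the formal types, so we may define
\[
d_{\GL}=2-\chi(A^*\otimes A),\qquad d_{\Sp}=-\chi(\Sym^2A).
\]
These are the dimensions of the moduli spaces of irreducible solutions and of irreducible symplectic solutions, when those spaces are nonempty.

\subsubsection{Reduction to the general linear group}
Our first main result is the following.

\begin{thm}\label{t:main}
Let $A$ be an admissible symplectic datum. Assume that
\begin{enumerate}
\item[(a)] we do not have $d_{\GL}=2d_{\Sp}+2\le 10$;
\item[(b)] no irreducible connection $U$ on $X$ satisfies both $\chi(U^*\otimes U)=0$ and $\chi(U^*\otimes A)=-1$.
\end{enumerate}
Then $A$ has an irreducible symplectic solution if and only if it has an irreducible solution.
\end{thm}

No genericity is imposed on the exponents. Belkale and Kumar \cite{BK} proved a statement of the same kind for the eigenvalue problem in compact symplectic groups.

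\begin{exam}\label{ex:sharp}
Neither admissibility nor (a) can be dropped. Take three regular singular points with semisimple monodromy in $\Sp_4$. For generic $a,b,c$, let the first two classes have eigenvalues $(1,1,a^{\pm1})$ and $(1,1,b^{\pm1})$. Let the third have eigenvalues $(-1,-1,c^{\pm1})$ or $(-a^{\pm1},-b^{\pm1})$. In both cases there is an irreducible solution but no irreducible symplectic one; see \S\ref{ss:examples}.
\end{exam}

\subsection{Inertially discrete singularities}
Following \cite{GR}, we call a formal $G$-connection \emph{inertially discrete} if its adjoint connection has no nonzero horizontal section. For $\Sp_N$, this means that it is a sum of pairwise non-isomorphic symplectic irreducible connections. In particular, it satisfies the admissibility condition. Formal Frenkel--Gross connections and elliptic isoclinic connections are examples.

In \S\ref{ss:base}, we attach to $A$ a set $\cB(A)$ of polynomials, cut out by linear equations in a finite-dimensional space.

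\begin{thm}\label{t:discrete}
Let $A$ be an admissible symplectic datum with $A_1$ inertially discrete.
\begin{enumerate}
\item $A$ has a symplectic solution if and only if $\cB(A)$ is nonempty.
\item The conclusion of Theorem \ref{t:main} holds without (a) and (b).
\end{enumerate}
\end{thm}

\begin{exam}\label{ex:FG}
Suppose that $A_1$ is a formal Frenkel--Gross connection and that $A_2,\dots,A_k$ are regular singular with unipotent monodromies $g_2,\dots,g_k$. Then a symplectic solution exists if and only if $\sum_i\rk(g_i-1)\ge N-1$.
\end{exam}

\subsection{The unicity question of Heinloth, Ng\^o, and Yun}
A $G$-connection is \emph{cohomologically rigid} if $h^l$ of its adjoint connection vanishes for all $l$. It is \emph{physically rigid} if it is determined by its formal types. Heinloth, Ng\^o, and Yun \cite{HNY} conjectured that Kloosterman sheaves are physically rigid. The de Rham version was proved in \cite{KS} for $\mathrm{SL}_N$ and by Yi \cite{Yi} in general, and further physically rigid examples appear in \cite{KW}.

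Outside type $A$, the two notions can differ for regular singular connections \cite[Ch.~1]{Katz}. It is natural to ask whether an inertially discrete singularity forces them to agree. The answer depends on the group.

\begin{thm}\label{t:rigid}
\begin{enumerate}
\item Let $A$ be as in Theorem \ref{t:discrete}. Every cohomologically rigid symplectic solution is physically rigid.
\item There are two non-isomorphic cohomologically rigid $\SO_9$-connections on $\mathbb G_m$ with the same formal types. They are inertially discrete at $\infty$, and regular singular with unipotent monodromy at $0$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{t:main} has two parts. First, nonabelian Hodge theory turns a solution into a spectral polynomial $P(y)$. Higgs bundles are used for existence questions in a similar way in \cite{S2,JY,Shu}. Our main observation is that the conditions on $P$ are affine-linear, even at ramified irregular points. We may therefore \emph{average} $P(y)$ and $P(-y)$. The average gives a symplectic connection, which may be reducible and may have degenerate formal monodromy. Second, we deform this connection to an irreducible solution by a dimension count, in the spirit of \cite{CB}.

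\subsection{Further directions}
We do not solve the problem for orthogonal groups or for inadmissible data. There, some coefficients of the spectral polynomial must be perfect squares, so averaging is unavailable. Theorem \ref{t:rigid}(2) comes from the two choices of a square root.

Condition (b) excludes the analogue of the extended tubular case of \cite{CBH}. We expect that data violating it have no irreducible solution of positive moduli dimension, so that (b) is superfluous. We do not prove this.

\subsection{Organization and notation}
In \S\ref{s:classes}, we encode formal types in a lattice. The averaging argument is in \S\ref{s:spectral} and the dimension count in \S\ref{s:dim}. In \S\ref{s:key}, we prove the inequality which makes the count effective. The main theorems are proved in \S\ref{s:proofs}.

Throughout, $A$ is an admissible symplectic datum of rank $N$. We write $v$ for the valuation on $\bar K$ with $v(t)=1$, and $\one$ and $\cO$ for the trivial connections over $K$ and on $X$.

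\section{Classes of connections}\label{s:classes}

\subsection{Irreducible formal connections}\label{ss:irred}
Every irreducible connection over $K$ is the direct image $E(q,c)$ of
\[
d+dq+c\,\frac{du}{u},\qquad u^r=t,\quad q\in u^{-1}\C[u^{-1}],\quad c\in\C,
\]
where $K(q)=\C(\!(u)\!)$. It is determined by the Galois orbit of $q$ and by $c$ modulo $\Z$, and its dual is $E(-q,-c)$.

Thus, $E(q,c)$ is self-dual exactly when $2c\in\Z$ and either $q=0$, or $r$ is even and $q(-u)=-q(u)$. In the second case, the pairing is the trace of $u^{2c}f(u)g(-u)$, which is alternating precisely when $2c$ is odd. So the self-dual constituents of $A$ are either trivial or have $r$ even and $c\equiv\frac12$.

\subsection{The lattice}
Let $\cE_i$ consist of $\one$ and the constituents of $A_i$, and let $\cE$ be the disjoint union of the $\cE_i$. Until the end of \S\ref{s:key}, all connections have their constituents in $\cE$.

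A \emph{class} of rank $n$ is a finitely supported family of integers $\beta=(m_{E,j})_{E\in\cE,\,j\ge1}$ such that the numbers $n_E=\sum_jm_{E,j}$ satisfy $\sum_{E\in\cE_i}n_E\rk E=n$ for each $i$. The class $[U]$ of a connection $U$ is given by the transposed partitions: $m_{E,j}$ is the number of parts of $\mu_E$ of size at least $j$. We write $\alpha$ for the class of $A$, and $\beta\mapsto\beta^*$ for the involution induced by duality. Put
\[
\beta\cdot\beta'=(k-2)nn'+\sum_i\sum_{E,E'\in\cE_i}n_En'_{E'}\Irr(E^*\otimes E')-\sum_{E,j}m_{E,j}m'_{E,j}.
\]

Let $\rho_{E,j}$ be the class with $m_{E,j}=-1$, $m_{E,j+1}=1$, and all other entries zero. Then $\rho_{E,j}^2=-2$, and $[U]\cdot\rho_{E,j}$ is the number of parts of $\mu_E$ equal to $j$. We write $\beta\le\alpha$ if $\alpha-\beta$ is a nonnegative combination of the $\rho_{E,j}$. This is the dominance order on the partitions $\mu_E$. Finally, let
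\[
\cZ=\{[\cO]\}\cup\{\rho_{\one,j}: j\text{ even}\}\cup\{\rho_{E,j}:E\text{ symplectic},\ j\text{ odd}\},
\]
where $\one$ is taken at each of the $k$ points, and set
\[
Z(\beta)=\sum_{\zeta\in\cZ}\zeta\cdot\beta,\qquad f(\beta)=\tfrac12\big(\beta^2+Z(\beta)\big).
\]

\begin{lem}\label{l:lattice}
Let $U$ and $U'$ be connections, and put $\beta=[U]$.
\begin{enumerate}
\item $[U]\cdot[U']=-\chi(U^*\otimes U')$.
\item $-2\chi(\Sym^2U)=\beta\cdot\beta^*+Z(\beta)$ and $-2\chi(\wedge^2U)=\beta\cdot\beta^*-Z(\beta)$.
\item The form is negative definite on classes of rank zero.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \eqref{eq:index}. For (2), it suffices to show that $\chi(\wedge^2U)-\chi(\Sym^2U)=Z(\beta)$. The ranks of $\Sym^2U$ and $\wedge^2U$ differ by $n$, and their irregularities at $x_i$ differ by $\Irr(U_i)$. Let $o_E$ be the number of odd parts of $\mu_E$. The dimensions of their formal horizontal sections at $x_i$ differ by $o_\one-\sum_{E\text{ symplectic}}o_E$. On the other hand,
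\[
[\cO]\cdot\beta=(k-2)n+\sum_i\big(\Irr(U_i)-m_{\one,1}\big),
\]
and $m_{\one,1}-o_\one$ is the number of even parts of $\mu_\one$. This gives (2).

For (3), the irregularity term at $x_i$ equals $\sum_{q,q'}c_qc_{q'}\slope(q-q')$. Here, $q$ runs over all conjugates of the polar parts and $c_q$ is its multiplicity, so that $\sum_q c_q=0$. For $s>0$, the relation $\slope(q-q')\le s$ is an equivalence relation. Summing over its equivalence classes $Q$, we find that the term equals $-\int_0^\infty\sum_Q(\sum_{q\in Q}c_q)^2\,ds\le0$.
\end{proof}

In particular, $d_{\GL}=\alpha^2+2$ and $d_{\Sp}=f(\alpha)$. Thus, (a) fails exactly when $Z(\alpha)=0$ and $\alpha^2\le8$. Part (3) has the usual consequences of the Hodge index theorem:
\begin{itemize}
\item[(H1)] If $\beta$ and $\beta'$ have positive rank and nonnegative square, then $\beta\cdot\beta'\ge0$. Equality holds only if they are proportional and have square zero.
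\item[(H2)] If $\alpha^2>0$, $\alpha\cdot\beta=0$, and $\beta\ne0$, then $\beta^2<0$.
\end{itemize}

\subsection{Atoms}\label{ss:atoms}
An \emph{atom} is an irreducible connection, taken up to isomorphism, or one of the $\rho_{E,j}$. By Lemma \ref{l:lattice}(1) and Schur's lemma, distinct atoms have nonnegative product.

If $U$ is irreducible, then $[U]^2+2=h^1(U^*\otimes U)$ is the dimension of a symplectic moduli space, so it is even and nonnegative. We call an atom \emph{rigid} if its square is $-2$. A non-rigid atom has nonnegative product with every atom. The members of $\cZ$ are rigid atoms. If $U$ is irreducible and symplectic, then $f([U])=h^1(\Sym^2U)\ge0$, and this number is zero when $U$ is rigid.

\section{Spectral polynomials}\label{s:spectral}

\subsection{Nonabelian Hodge theory}
Choose real numbers $\eta_E$ for $E\in\cE$ with $\eta_{E^*}=-\eta_E$. We require that, on taking one member of each pair $\{E,E^*\}$ with $E\not\cong E^*$, they are linearly independent over $\mathbb Q$. For $E=E(q,c)$, put
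\[
\xi_E=\eta_E+\tfrac{\sqrt{-1}}2\operatorname{Im}c,\qquad w_E=-\operatorname{Re}c.
\]

We filter a connection at $x_i$ as follows. Over $\C(\!(u)\!)$, the summand $E\otimes J_\mu$ has a lattice on which the residue is $c$ plus a nilpotent. We give this lattice the weight $w_E+2\eta_E$. Multiplication by $u$ lowers weights by one, and weights are divided by $r$ on passing to $K$. The resulting filtered connection has degree $-2\sum_E n_E\eta_E$.

A \emph{block of type $E$} is a $\C(\!(u)\!)$-vector space with a lattice $\Lambda$ of weight $w_E$ and a Higgs field
\begin{equation}\label{eq:block}
\tfrac12dq+(\xi_E+z)\frac{du}u,\qquad z\in\operatorname{End}(\Lambda)\text{ nilpotent modulo }u.
\end{equation}
We use the following case of the nonabelian Hodge correspondence. It is due to Simpson \cite{S1} for regular singularities, and to Biquard--Boalch \cite{BB} and Mochizuki in general. See \cite[Theorem 1.1]{M2} for the correspondence and \cite{M1} for the comparison of local invariants.

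\begin{thm}\label{t:NAH}
Harmonic metrics give a bijection between the isomorphism classes of
\begin{itemize}
\item stable filtered connections of degree zero, filtered as above, and
\item stable filtered Higgs bundles of degree zero which are direct sums of blocks at each $x_i$.
\end{itemize}
The partition $\mu_E$ is the Jordan type of $z$ modulo $u$ on the block of type $E$. The bijection is compatible with duality and with the sign of a self-duality.
\end{thm}

\subsection{The affine space $\cB(A)$}\label{ss:base}
Consider polynomials $P=y^N+p_1y^{N-1}+\dots+p_N$, where $p_j$ is a rational $j$-differential on $\PP^1$ which is regular on $X$. At $x_i$, we trivialize by $dt/t$ and regard the roots of $P$ as elements of $\bar K$. For $E\in\cE_i$, put
\[
\gamma_E=\frac t2\frac{dq}{dt}+\frac{\xi_E}r,\qquad D_E=\{y\in\bar K: v(y-\gamma_E)>0\}.
\]
By \S\ref{ss:irred} and the choice of the $\eta_E$, the discs $D_E$ and their Galois conjugates are pairwise disjoint. Define
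\[
N_{E,j}(P)=\sum_{y\in D_E,\ P(y)=0}\min\big(1,\ jr\,v(y-\gamma_E)\big),
\]
where roots are counted with multiplicity. These numbers are additive under products of polynomials. For regular singularities, they describe the minimal reduction type of \cite{Yun}.

\begin{defe}
Write $\alpha=(m_{E,j})$. The set $\cB(A)$ consists of those $P$ such that, for every $E\in\cE$, the disc $D_E$ contains exactly $n_E$ roots of $P$, and $N_{E,j}(P)\ge m_{E,1}+\dots+m_{E,j}$ for all $j$.
\end{defe}

All roots of such a $P$ lie in conjugates of the discs, so the $p_j$ have bounded poles.

\begin{lem}\label{l:affine}
The set $\cB(A)$ is an affine subspace, possibly empty. It is stable under $P(y)\mapsto P(-y)$.
\end{lem}

\begin{proof}
The second claim holds because $\alpha^*=\alpha$ and $-\gamma_E$ is conjugate to $\gamma_{E^*}$.

Let $P_1,P_2\in\cB(A)$ and $P=sP_1+(1-s)P_2$ with $s\in\C$. Fix $x_i$. The roots of $P_1$ and $P_2$ can be matched within the discs. So for $y\in\bar K$ outside all the discs, $v(P_2(y)/P_1(y)-1)>0$, and hence
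\begin{equation}\label{eq:rouche}
v\big(P(y)/P_1(y)-1\big)>0.
\end{equation}
In particular, every root of $P$ lies in a disc.

For generic $c\in\C$, the leading coefficient of $P(\gamma_E+c)$ is a polynomial in $c$. Its order of vanishing at $c=0$ is the number of roots of $P$ in $D_E$. By \eqref{eq:rouche}, this polynomial is the same for $P$ and $P_1$. So $P$ has $n_E$ roots in $D_E$.

Finally, for generic $c\in\C$,
\[
v\big(P(\gamma_E+ct^{1/jr})\big)=\kappa_E+N_{E,j}(P)/jr.
\]
Here, $\kappa_E$ is the sum of $v(\gamma_E-y)$ over the roots $y\notin D_E$, and it is the same for $P$, $P_1$, and $P_2$. The ultrametric inequality gives $N_{E,j}(P)\ge\min(N_{E,j}(P_1),N_{E,j}(P_2))$.
\end{proof}

\begin{lem}\label{l:nonempty}
Suppose that $A$ has a solution which is a direct sum of irreducible connections with self-dual classes. Then $\cB(A)$ is nonempty.
\end{lem}

\begin{proof}
Each summand is stable of degree zero. Let $P$ be the characteristic polynomial of the sum of the corresponding Higgs bundles. It has $n_E$ roots in $D_E$. On the block of type $E$, the image of $su+z^j$ lies in $u\Lambda+z^j\Lambda$. For generic $s\in\C$, it follows that
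\[
N_{E,j}(P)=r\,v\big(\det(su+z^j)\big)\ge\dim\Lambda/(u\Lambda+z^j\Lambda)=m_{E,1}+\dots+m_{E,j}.\qedhere
\]
\end{proof}

\subsection{From polynomials to symplectic connections}

\begin{prop}\label{p:weak}
If $\cB(A)$ is nonempty, then there is a symplectic connection $W$ on $X$ with $[W]\le\alpha$.
\end{prop}

\begin{proof}
By Lemma \ref{l:affine}, $\cB(A)$ contains an even polynomial $P$, namely the average of $P_0(y)$ and $P_0(-y)$ for any $P_0\in\cB(A)$. Trivialize differentials by $dx$, and let $R$ be a monic irreducible factor of $P$ over $\C(x)$. Put $F=\C(x)[y]/(R)$, and let $\theta$ be multiplication by $y\,dx$.

\emph{Step 1: Higgs bundles attached to $R$.} A place $s$ of $F$ above $x_i$ corresponds to a Galois orbit of roots of $R$, and this orbit meets exactly one disc $D_E$. An automorphism fixing a root in $D_E$ fixes $\gamma_E$. So the completion $F_s$ contains $\C(\!(u)\!)$, and $\theta$ has the form \eqref{eq:block} with $z$ in the maximal ideal of $F_s$. Any fractional ideal $\Lambda_s\subset F_s$ is therefore a block of type $E$, and
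\[
\dim\Lambda_s/(u\Lambda_s+z^j\Lambda_s)=[F_s:\C(\!(u)\!)]\min\big(1,jr\,v(z)\big).
\]
At places above $X$, the field $\theta$ is regular and preserves every fractional ideal. There, we put $u=t$ and use weight zero.

A choice of fractional ideals, almost all trivial, thus defines a filtered Higgs bundle. It is stable because $F$ is a field. On its block of type $E$, the first $j$ columns of the Jordan type have total size $N_{E,j}(R)$.

\emph{Step 2: $R$ is even.} Let $\iota$ be the involution $y\mapsto-y$ of $F$. The form $\Tr(yg\,\iota(g'))$ is symplectic, and $\theta$ is skew-adjoint for it. We choose the $\Lambda_s$ so that the filtered bundle is self-dual.

If $\iota s\ne s$, choose one of $\Lambda_s$ and $\Lambda_{\iota s}$ freely, and define the other by duality. Suppose that $\iota s=s$. Then $F_s/F_s^\iota$ is a ramified quadratic extension, so the normalized valuation $v_s(y)$ is odd. Put $n=[F_s:\C(\!(u)\!)]$. The inverse different of this extension has valuation $1-n$. Hence, the ideal of valuation $\ell$, with weight $w$, is self-dual exactly when
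\begin{equation}\label{eq:parity}
2\ell=1-n-v_s(y)-2nw.
\end{equation}
If $s$ lies above some $x_i$, its type $E$ is self-dual. By admissibility, there are two cases.
\begin{itemize}
\item If $E$ is trivial or $s$ lies above $X$, then $\iota(u)=u$. So $n$ is even, and $w\in\Z$.
\item If $E$ is symplectic, then $\iota(u)=-u$. So $n$ is odd, and $2w$ is odd.
\end{itemize}
In both cases, the right side of \eqref{eq:parity} is even, and $\ell$ exists. A self-dual filtered bundle has degree zero, so Theorem \ref{t:NAH} yields a symplectic connection.

\emph{Step 3: $R$ is not even.} The factors of this kind can be grouped in pairs $\{R(y),\pm R(-y)\}$. This includes $R=y$, which has even multiplicity in $P$. Let $n'_E$ be the number of roots of $R$ in $D_E$. The residue theorem for $\Tr\theta$ gives $\sum_En'_E\xi_E=0$. Taking real parts, we obtain $n'_E=n'_{E^*}$ for all $E$.

Modulo $\Z$, the filtered bundle of Step 1 has degree $-\sum_En'_E(w_E-\frac{r-1}2)$. This is an integer: the terms for $E$ and $E^*$ add up to an integer, and each self-dual $E$ contributes an integer by \S\ref{ss:irred}. After changing one $\Lambda_s$ above $X$, we may assume that the degree is zero. Theorem \ref{t:NAH} gives a connection $U$, and we attach the symplectic connection $U\oplus U^*$ to the pair.

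Let $W$ be the direct sum of the connections from Steps 2 and 3. The first $j$ columns of its partition at $E$ have total size $N_{E,j}(P)$. Therefore, $[W]\le\alpha$.
\end{proof}

\section{A dimension estimate}\label{s:dim}

\subsection{Statement of the result}
Let $W$ be a symplectic connection. Choose a maximal flag of isotropic subconnections. The associated graded connection has the form
\begin{equation}\label{eq:gr}
\gr W=\bigoplus_aW_a\oplus\bigoplus_b(U_b\oplus U_b^*),
\end{equation}
where the $U_b$ are irreducible, and the $W_a$ are irreducible, symplectic, and pairwise non-isomorphic. We call the $U_b\oplus U_b^*$ the \emph{hyperbolic summands}. Put
\[
D(W)=\sum_af([W_a])+\sum_b\big([U_b]^2+2\big).
\]
By \S\ref{ss:atoms}, this bounds the number of moduli of connections \eqref{eq:gr} whose summands have these classes.

\begin{prop}\label{p:dim}
Suppose that there is a symplectic connection of class at most $\alpha$. Then there is one, $W$, with $D(W)\ge f(\alpha)$ and with the following property: if $W$ has no nonzero isotropic subconnection, then $[W]=\alpha$.
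\end{prop}

The proof is an isotropy argument of the kind used for the global nilpotent cone \cite{Ginzburg}.

\subsection{Stokes data}\label{ss:stokes}
Let $G=\Sp_N$. We recall the description of Stokes data by Boalch and Yamakawa \cite{BY}. The irregular class of $A_i$ determines a connected reductive subgroup $H_i\subset G$, a coset $H_i^\partial$ of $H_i$ in its normalizer, and a product $\mathrm{Sto}_i$ of unipotent groups of total dimension $\Irr(\Sym^2A_i)$. Formal types with this irregular class correspond to $H_i$-conjugacy classes in $H_i^\partial$. Put
\[
\cS=\prod_i\big(G\times H_i^\partial\times\mathrm{Sto}_i\big),\qquad\bG=G\times\prod_iH_i.
\]
Then $\cS$ is a twisted quasi-Hamiltonian $\bG$-space. It has an invariant two-form $\omega$ and a moment map $(\mu,h^{-1})$, where $h=(h_i)$ records the formal monodromies. The $\bG$-orbits in $\mu^{-1}(1)$ are the symplectic connections with the given irregular classes.

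Let $\cC\subset\prod_iH_i^\partial$ be the conjugacy class corresponding to $A$. By the Jordan decomposition and the closure order for classical nilpotent orbits, the classes $\cC'\subset\overline\cC$ correspond to the symplectic data of class $\alpha'\le\alpha$. Formula \eqref{eq:index} gives
\begin{equation}\label{eq:dimS}
\dim\cS+\dim\cC'=f(\alpha')+2\dim\bG.
\end{equation}
In particular, $f(\alpha')<f(\alpha)$ unless $\alpha'=\alpha$.

A conjugacy class in $G$ carries the two-form \cite{AMM} whose value at $h$ on the vector fields of $\xi,\xi'\in\mathfrak g$ is
\begin{equation}\label{eq:classform}
\tfrac12(\tau_h\xi,\xi'),\qquad\tau_h=\Ad_h-\Ad_h^{-1}.
\end{equation}
Restriction gives a form $\omega_{\cC'}$ on $\cC'$. The set $\mu^{-1}(1)\cap h^{-1}(\cC')$ is the fibre over $1$ of the moment map of the fusion product of $\cS$ and $\cC'$. Along this fibre, the two-form of the fusion product is nondegenerate. Its restriction to the fibre is $\Omega_{\cC'}=\omega\pm h^*\omega_{\cC'}$, with a sign depending on conventions. The kernel of this restriction contains the directions of the $\bG$-orbits.

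\begin{lem}\label{l:class}
Let $Q\subset G$ be a parabolic subgroup with Levi subgroup $L$, let $T$ be a smooth variety, and let $h:T\to Q$ be a morphism with projection $h_0:T\to L$. Suppose that $h(T)$ lies in one $G$-conjugacy class and $h_0(T)$ in one $L$-conjugacy class. Then the pullbacks of \eqref{eq:classform} along $h$ and $h_0$ agree.
\end{lem}

\begin{proof}
Let $\mathfrak n$ be the nilradical of $\operatorname{Lie}Q$. Fix $t_0\in T$ and a Borel subgroup $B\subset Q$ containing $h_0(t_0)$. Near $t_0$, write $h_0=l\,h_0(t_0)\,l^{-1}$ and $h=g\,h(t_0)\,g^{-1}$, where $l$ and $g$ are holomorphic maps to $L$ and $G$. The Borel subgroups $B_1=lBl^{-1}$ and $B_2=gBg^{-1}$ both contain $h$. Let $\mathfrak b_j$ be their Lie algebras, with nilradicals $\mathfrak u_j$. Then $\tau_h\mathfrak b_j\subset\mathfrak u_j$ and $\mathfrak n\subset\mathfrak u_1$.

A tangent vector to $T$ gives $\xi=dg\,g^{-1}$ and $\xi_0=dl\,l^{-1}$. Put $\epsilon=\xi-\xi_0$. Since $h_0$ is the projection of $h$, we have $(1-\Ad_h)\epsilon\in\mathfrak n$, and hence $\tau_h\epsilon\in\mathfrak n$. On a dense open set, $l^{-1}g$ stays in one Bruhat cell. There, $\epsilon=\epsilon_1+\epsilon_2$ with $\epsilon_j\in\mathfrak b_j$, and so $\tau_h\epsilon_2\in\mathfrak u_1\cap\mathfrak u_2$.

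Denote the data of a second tangent vector by primes. Since $\tau_h$ is skew-adjoint,
\[
(\tau_h\epsilon,\epsilon')=(\tau_h\epsilon,\epsilon_1')-(\epsilon,\tau_h\epsilon_2')=0.
\]
Also $(\tau_h\epsilon,\xi_0')=(\tau_h\epsilon',\xi_0)=0$. Therefore, $(\tau_h\xi,\xi')=(\tau_h\xi_0,\xi_0')=(\tau_{h_0}\xi_0,\xi_0')$.
\end{proof}

\subsection{Proof of Proposition \ref{p:dim}}
By assumption, $\mu^{-1}(1)\cap h^{-1}(\overline\cC)$ is nonempty. Let $Y$ be an irreducible component. The equation $\mu=1$ imposes at most $\dim G$ conditions, so \eqref{eq:dimS} gives
\begin{equation}\label{eq:lower}
\dim Y\ge f(\alpha)+\dim\bG.
\end{equation}

A maximal isotropic flag in a connection $W$ gives a filtration of its Stokes data. Splitting this filtration, we obtain a cocharacter $\nu$ of $\bG$ under which the point $W$ has limit $\gr W$. There are only countably many possibilities for the conjugacy class of $\nu$ and for the classes of $W$ and of the summands in \eqref{eq:gr}. So we can find one $\nu$ and a smooth irreducible locally closed subvariety $T\subset Y$ such that
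\begin{itemize}
\item $\bG T$ is dense in $Y$;
\item $\pi(W)=\lim_{s\to0}\nu(s)W$ exists and equals $\gr W$ for all $W\in T$;
\item the classes of $W$ and of the summands of $\gr W$ are constant on $T$.
\end{itemize}
Let $\cC'$ and $\cC''$ be the conjugacy classes of $h(W)$ and $h(\gr W)$ for $W\in T$. Put $\alpha'=[W]$ and $D=D(W)$.

The form $\omega$ is regular on $\cS$ and invariant under $\nu$. Letting $s\to0$, we get $\omega|_T=\pi^*\omega$. Lemma \ref{l:class}, applied to each $h_i$, now shows that $\Omega_{\cC'}|_T=\pi^*\Omega_{\cC''}$. Both forms vanish along orbits, and the orbits meeting $\pi(T)$ depend on at most $D$ parameters. Hence, $\Omega_{\cC'}$ has rank at most $D$ at a general point of $Y$.

If a symplectic form on a space of dimension $2m$ has rank at most $D$ on a subspace, then that subspace has dimension at most $m+D/2$. By \eqref{eq:dimS},
\[
\dim Y\le\tfrac12\big(f(\alpha')+D\big)+\dim\bG.
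\]
Comparing with \eqref{eq:lower}, we obtain $D\ge2f(\alpha)-f(\alpha')\ge f(\alpha)$.

Finally, suppose that $W\in T$ has no nonzero isotropic subconnection. Then $W=\bigoplus W_a$, and
\begin{equation}\label{eq:sum}
f(\alpha')=\sum_af([W_a])+\sum_{a<a'}[W_a]\cdot[W_{a'}]\ge D.
\end{equation}
So $f(\alpha')\ge f(\alpha)$, which forces $\alpha'=\alpha$.\qed

\section{A key inequality}\label{s:key}

\subsection{Statement of the result}

\begin{prop}\label{p:key}
Suppose that $A$ has an irreducible solution and that $\alpha^2>0$. Let $W$ be a reducible symplectic connection with $[W]\le\alpha$ and $D(W)\ge f(\alpha)$. Then $\gr W$ has a hyperbolic summand, and one of the conditions (a), (b) of Theorem \ref{t:main} fails.
\end{prop}

The proof is modelled on the connectedness arguments for nef divisors on K3 surfaces \cite{SD}.

\subsection{An identity}
Let $M$ be the sum of the classes of the non-rigid irreducible summands of $\gr W$, and put $\Phi=\alpha-M$. Since $[\gr W]\le[W]\le\alpha$, the class $\Phi$ is a sum of rigid atoms. These are the rigid summands of $\gr W$ and certain $\rho_{E,j}$. The irreducible solution has larger rank than every summand of $\gr W$. Hence, $\alpha$ has nonnegative product with every atom occurring in $M$ or $\Phi$.

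Every member of $\cZ$ has even multiplicity in $\Phi$. For $\cO$, this is because it can occur only in hyperbolic summands. The multiplicity of $\rho_{E,j}$ is the difference of the ranks of $e^j$ for two nilpotent endomorphisms $e$, one coming from $A$ and one from $\gr W$. These lie in a symplectic Lie algebra if $E=\one$, and in an orthogonal one if $E$ is symplectic. When $\rho_{E,j}\in\cZ$, the form $\langle e^j\,\cdot\,,\cdot\rangle$ is alternating, so both ranks are even.

Let $S$ be the sum of the members of $\cZ$ which occur in $\Phi$, each taken once. Put $Z'(\beta)=Z(\beta)-S\cdot\beta$. Then $Z'(\Phi)\ge0$, because distinct atoms have nonnegative product. Also, $\Phi-S$ is a sum of atoms in which every atom of $\Phi$ occurs.

Group $M$ into \emph{pieces} $B$ according to \eqref{eq:gr}. Each piece is either $[W_a]$, or $\beta+\beta^*$ with $\beta=[U_b]$. Let $c_B$ be $f(B)$ minus the contribution of $B$ to $D(W)$. Thus,
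\[
c_B=0\quad\text{in the first case},\qquad c_B=\beta\cdot\beta^*+Z(\beta)-2\quad\text{in the second}.
\]
Rigid summands contribute nothing to $D(W)$. Moreover,
\[
2\big(f(\alpha)-f(M)\big)=\alpha\cdot\Phi+M\cdot\Phi+Z(\Phi),\qquad Z(\Phi)=\alpha\cdot S-M\cdot S+Z'(\Phi).
\]
Expanding $f(M)$ in terms of the pieces, we obtain
\begin{equation}\label{eq:key}
f(\alpha)-D(W)=\tfrac12\big(\alpha\cdot\Phi+\alpha\cdot S+Z'(\Phi)\big)+\sum_B\Delta_B,
\end{equation}
where
\[
\Delta_B=c_B+\tfrac12B\cdot(M-B)+\tfrac12B\cdot(\Phi-S).
\]

All terms here are nonnegative, except possibly the $c_B$. The numbers $\beta\cdot\beta^*$ and $Z(\beta)$ are nonnegative, and their sum is even by Lemma \ref{l:lattice}(2). So $c_B<0$ only if both vanish. In that case, (H1) gives $\beta=\beta^*$ and $\beta^2=0$. We call such a piece $B=2\beta$ \emph{special}. It satisfies $\beta\cdot S=0$, so
\begin{equation}\label{eq:special}
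\Delta_B=\alpha\cdot\beta-2,
\end{equation}
and $\alpha\cdot\beta>0$ by (H1).

\subsection{Proof of Proposition \ref{p:key}}
If a special piece has $\alpha\cdot\beta=1$, then (b) fails and we are done. Otherwise, every term of \eqref{eq:key} is nonnegative. Since $D(W)\ge f(\alpha)$, they all vanish. In particular, $\alpha\cdot\Phi=0$, and every non-special piece is orthogonal to $\Phi$ and to all other pieces.

\emph{Suppose that there is no special piece.} Then $M\cdot\Phi=0$, so $\Phi^2=0$, and (H2) gives $\Phi=0$. If there were two or more pieces, then (H1) would give $\alpha^2=0$. So there is exactly one. Since $W$ is reducible, this piece is hyperbolic:
\[
\alpha=\beta+\beta^*,\qquad\beta\cdot\beta^*+Z(\beta)=2.
\]
Lemma \ref{l:lattice}(3), applied to $\beta-\beta^*$, gives $0\le\beta^2\le\beta\cdot\beta^*$. As $\alpha^2>0$, the number $\beta\cdot\beta^*$ is $1$ or $2$. If it is $1$, then $\beta^2=0$ because $\beta^2$ is even. So $\alpha\cdot\beta=1$, and (b) fails. If it is $2$, then $Z(\alpha)=0$ and $\alpha^2\le8$, so (a) fails.

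\emph{Suppose that there is a special piece $2\delta$.} We show that (a) fails. By (H1), every non-special piece is proportional to $\delta$. Hence, $Z(M)=0$ and $M\cdot S=0$. It follows that $Z(\alpha)=\alpha\cdot S+Z'(\Phi)=0$. It remains to bound $\alpha^2=\alpha\cdot M$. By \eqref{eq:special}, $\alpha\cdot\delta=2$.

If $\delta\cdot M>0$, there is a special piece $2\delta'$ with $\delta\cdot\delta'>0$. Since $\alpha\cdot\delta=\alpha\cdot\delta'=2$, any further piece would be orthogonal to both $\delta$ and $\delta'$. This is impossible by (H1). So $M=2\delta+2\delta'$ and $\alpha^2=8$.

If $\delta\cdot M=0$, then $M=\lambda\delta$ for some $\lambda>0$, and $\delta\cdot\Phi=2$. Choose an atom $\Gamma$ in $\Phi$ with $\delta\cdot\Gamma\ge1$. Its multiplicity in $\Phi$ is at most $2$, so $0=\alpha\cdot\Gamma\ge\lambda-4$. Thus, $\alpha^2=2\lambda\le8$.\qed

\section{Proofs of the main theorems}\label{s:proofs}

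\subsection{Proof of Theorem \ref{t:main}}\label{ss:proofmain}
One implication is trivial. For the other, let $V$ be an irreducible solution. It is an atom outside $\cZ$, so $Z(\alpha)\ge0$.

If $\alpha^2<Z(\alpha)$, then $\chi(\wedge^2V)>0$ by Lemma \ref{l:lattice}(2). So $V$ or $V^*$ has a nonzero horizontal alternating form. It is nondegenerate by irreducibility, and $V$ itself is symplectic.

We may therefore assume that $\alpha^2\ge Z(\alpha)\ge0$. By (a), we then have $\alpha^2>0$. Lemma \ref{l:nonempty} shows that $\cB(A)$ is nonempty. Propositions \ref{p:weak} and \ref{p:dim} give a symplectic connection $W$ with $[W]\le\alpha$ and $D(W)\ge f(\alpha)$. By Proposition \ref{p:key}, $W$ is irreducible. The last assertion of Proposition \ref{p:dim} then gives $[W]=\alpha$, so $W$ is a solution.\qed

\subsection{Proof of Theorem \ref{t:discrete}}
The constituents of $A_1$ have multiplicity one, so every symplectic connection of class at most $\alpha$ has formal type $A_1$ at $x_1$. Since $A_1$ has no nonzero isotropic subconnection, neither does such a connection. It is therefore a direct sum of pairwise non-isomorphic irreducible symplectic connections. Part (1) now follows from Lemma \ref{l:nonempty} in one direction, and from Propositions \ref{p:weak} and \ref{p:dim} in the other.

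For (2), suppose that there is an irreducible solution. Each constituent $E$ of $A_1$ contributes $\alpha\cdot\rho_{E,1}=1$ to $Z(\alpha)$, so $Z(\alpha)>0$. Also, hyperbolic summands cannot occur. Hence, the argument of \S\ref{ss:proofmain} applies without (a) and (b).\qed

\subsection{Proof of Theorem \ref{t:rigid}}
(1) Let $W=\bigoplus W_a$ be a cohomologically rigid symplectic solution, and put $\alpha_a=[W_a]$. Then $f(\alpha)=0$. By \eqref{eq:sum}, all $f(\alpha_a)$ vanish, and so do the products $\alpha_a\cdot\alpha_{a'}$ for $a\ne a'$. As above, $Z(\alpha_a)>0$. Therefore,
\[
\alpha_a\cdot\alpha=\alpha_a^2=-Z(\alpha_a)<0.
\]
Any other symplectic solution $W'$ is semisimple, and Lemma \ref{l:lattice}(1) shows that each $W_a$ is a summand of it. The $W_a$ are pairwise non-isomorphic, so $W'\cong W$.

(2) Trivialize differentials on $\mathbb G_m$ by $dx/x$, and consider
\[
P_\pm=(y^4\mp x)^2-xy^6.
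\]
As a quadratic polynomial in $x$, this has discriminant $y^{10}(y^2\pm4)$, so it is irreducible. Let $F$ be its function field, with the involution $\iota:y\mapsto-y$ and the \emph{symmetric} form $\Tr(g\,\iota(g'))$.

Above $x=0$, there are two places, exchanged by $\iota$. At each, $x$ is a unit times $y^4$. Above $\mathbb G_m$, the function $y$ is a unit, so $\iota$ fixes no place there. Above $\infty$, there are two places, both fixed by $\iota$. For either sign, the roots at these places are
\[
y=x^{1/2}+O(x^{-1/2})\qquad\text{and}\qquad y=x^{1/6}+O(x^{-1/6}).
\]

We follow Steps 1 and 2 of Proposition \ref{p:weak}, with all $\xi_E$ and $w_E$ equal to zero. At the two fixed places, $F_s=\C(\!(u)\!)$, and its ring of integers is self-dual. At the other places, we choose the ideals in dual pairs. Theorem \ref{t:NAH}, which does not use admissibility, gives orthogonal connections $V_\pm$ of rank $8$. Both have unipotent monodromy of Jordan type $(4,4)$ at $0$. Both have the same formal type $E_2\oplus E_6$ at $\infty$, where $E_r$ is irreducible and orthogonal of rank $r$ and slope $1/r$. An isomorphism $V_+\cong V_-$ would respect the filtrations and force $P_+=P_-$. So they are not isomorphic.

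The determinants of $V_\pm$ have order at most two and trivial monodromy, so they are trivial. Thus, $V_\pm\oplus\cO$ are non-isomorphic $\SO_9$-connections. Their formal types agree as $\mathrm O_9$-connections, and hence as $\SO_9$-connections. The type $E_2\oplus E_6\oplus\one$ is a sum of distinct orthogonal irreducibles, so it is inertially discrete. In particular, $h^0=h^2=0$ for the adjoint connection.

Of the $32$ roots of $\SO_9$, there are $14$ of slope $\frac12$ and $18$ of slope $\frac16$. So the adjoint irregularity is $10$. The centralizer of a unipotent element of type $(4,4,1)$ also has dimension $10$. By \eqref{eq:index}, $h^1=0$.\qed

\subsection{The examples}\label{ss:examples}
We first verify Example \ref{ex:FG}. Take $x_1=\infty$, and let $P\in\cB(A)$ have constant term $\varphi(x)\,dx^N$. Then $\varphi$ has a pole of order at most $\rk(g_i-1)$ at $x_i$. At infinity, $\varphi\sim cx^{1-N}$, where $c\ne0$ is determined by $A_1$. Conversely, for any such $\varphi$, the polynomial $y^N+\varphi\,dx^N$ lies in $\cB(A)$. A function $\varphi$ with these properties exists exactly when $\sum_i\rk(g_i-1)\ge N-1$.

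We turn to Example \ref{ex:sharp}. The dimension vectors are, respectively, a real root and an isotropic root of the star-shaped quiver. In both cases, no product of one eigenvalue from each class equals $1$. So the only possible decomposition in the criterion of \cite{CBS} is into two roots of rank two, and these are real. In the first case, the eigenvalue conditions rule this out. In the second, it does not violate the required inequality. Hence, irreducible solutions exist. In the first case $d_{\Sp}=-2$, so none of them is symplectic.

In the second case, $(d_{\Sp},d_{\GL})=(0,2)$. Suppose that $(g_1,g_2,g_3)$ is an irreducible symplectic solution. Let $e_\pm$ and $f_\pm$ be eigenvectors of $g_1$ and $g_2$ for $a^{\pm1}$ and $b^{\pm1}$, with $\langle e_+,e_-\rangle=\langle f_+,f_-\rangle=1$. By irreducibility, they form a basis. Put
\[
p=\langle e_+,f_+\rangle\langle e_-,f_-\rangle,\qquad p'=\langle e_+,f_-\rangle\langle e_-,f_+\rangle.
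\]
Computing $\Tr(g_1g_2)$ and $\det(g_1g_2-1)$ gives
\[
\frac p{ab+1}+\frac{p'}{a+b}=\frac2{(a-1)(b-1)},\qquad1-p+p'=\pm\frac{(a+1)(b+1)}{(a-1)(b-1)}.
\]
For one sign $p=0$, and for the other $p'=0$. So some $e_\pm$ is orthogonal to some $f_\pm$. These two vectors span an invariant plane, which is a contradiction.

\end{document}
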